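\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\PVI}{\operatorname{P}_{\mathrm{VI}}}

\newtheorem{maintheorem}{Theorem}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[The Painlev\'e property of a 3D system]{The Painlev\'e property of a 3D system beyond its invariant hypersurface}
\author{Claude}
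\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Filipuk, Graffeo, Gubbiotti and Stokes showed that a system of three first-order differential equations coming from orthogonal polynomials restricts to the sixth Painlev\'e equation on an invariant hypersurface. They conjectured that the unrestricted system also has the Painlev\'e property. In this paper we decide this question for all values of the parameters. The property holds exactly on two explicit families, of codimension one and two, which we integrate by means of the $\sigma$-form of Painlev\'e VI. For all other parameters the solutions have movable branching, so the conjecture is false in general. We then correct the system by a multiple of the equation of the hypersurface. The corrected system has a first integral, and each of its level surfaces carries a Painlev\'e VI equation. Finally, we build for this system a space of initial conditions whose fibres are rational threefolds with a unique effective anti-canonical divisor.
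\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A differential equation in the complex domain has the \emph{Painlev\'e property} when its solutions continue meromorphically along every path avoiding a fixed set of singular points. In order two, the search for this property led to the six Painlev\'e equations~\cite{Painleve,Ince}. Okamoto later attached to each of them a \emph{space of initial conditions}~\cite{Okamoto79}, and Sakai characterised the underlying rational surfaces through their anti-canonical divisors~\cite{Sakai}. In dimension three, geometric descriptions have been worked out for particular equations, such as those of Chazy~\cite{Chazy,Guillot,Sasano}.

Semi-classical orthogonal polynomials are a rich source of such equations~\cite{VanAssche}. Min and Chen~\cite{MinChen} studied the weight $s^\alpha(1-s)^\beta|s-t|^\gamma$ on $[0,1]$, with a jump at $s=t$, and related it to the sixth Painlev\'e equation $\PVI$. From their relations, Filipuk, Graffeo, Gubbiotti and Stokes~\cite{FGGS} extracted a system for three functions $x,y,z$ of $t$. To write it down, fix $\alpha,\beta,\gamma,n\in\C$ and put
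\[
N=2n+\alpha+\beta+\gamma,\quad \kappa=N+1,\quad m=n(n+\gamma),\quad a=y-z,\quad w=ta+z,
\]
and
\begin{equation}\label{eq:PKR}
\begin{gathered}
P=z(z+\beta),\qquad K=2az-(N-\beta)a-(\alpha+\beta)z-m,\\
R=(a+n)(a+n+\gamma),\qquad Q=P+tK+t^2R,\qquad L=-2P-tK.
\end{gathered}
\end{equation}
After collecting powers of $x$, the system \cite[Eq.~(1.1)]{FGGS} reads
\begin{equation}\label{eq:3D}
\begin{aligned}
t(t-1)x'&=(t-1)x^2+\bigl(2w+\kappa+\beta-(\alpha+\beta+1)t\bigr)x-\kappa(2z+\beta),\\
Nt^2y'&=Qx+L-(N^2-1)\frac{P}{x},\\
(t-1)z'&=ty'.
\end{aligned}
\end{equation}
We assume throughout that $\kappa\neq1$, since otherwise the second equation contains no derivative. The solutions coming from orthogonal polynomials lie on the hypersurface
\begin{equation}\label{eq:h}
S_t=\{h=0\},\qquad h=Qx^2+\kappa Lx+\kappa^2P.
\end{equation}

The main theorem of \cite{FGGS} says that $S_t$ is a Darboux surface and that the restriction of \eqref{eq:3D} to it is birationally equivalent to $\PVI$. It also gives an autonomous limit of \eqref{eq:3D} whose orbits are elliptic curves. This last fact led its authors to the following conjecture.

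\begin{conjecture}[{\cite[Conjecture 1]{FGGS}}]
The unrestricted system \eqref{eq:3D} has the Painlev\'e property. Moreover, it admits a space of initial conditions whose fibres are rational threefolds with anti-canonical linear system of dimension zero.
\end{conjecture}

Our first result determines exactly when the Painlev\'e property holds.

\begin{maintheorem}[Propositions \ref{prop:branching}, \ref{prop:kappa2} and \ref{prop:kappa-1}]\label{thm:A}
The system \eqref{eq:3D} has the Painlev\'e property if and only if
\begin{equation}\label{eq:families}
\kappa=2,\qquad\text{or}\qquad \kappa=-1\ \text{ and }\ \beta=0 .
\end{equation}
More precisely:
\begin{itemize}
\item in these two cases it has, respectively, the first integral
\[
\frac{hQ}{t^2},\qquad\qquad \frac{h^2\bigl((t-1)x+2w-(\alpha+1)t\bigr)}{t^4x^3},
\]
and its general solution is expressed through the $\sigma$-form of $\PVI$;
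\item in all other cases, every disc in $\C\setminus\{0,1\}$ contains a closed path along which some solution is not single-valued, and the system has no space of initial conditions.
\end{itemize}
\end{maintheorem}

For orthogonal polynomials one has $\alpha,\beta,\gamma>0$ and $n\in\Z_{\ge0}$. In this range the Painlev\'e property therefore fails unless $n=0$ and $\alpha+\beta+\gamma=1$.

The orthogonal polynomials give no information on the vector field away from $S_t$, so one may ask whether another extension behaves better. Keep the first and third equations of \eqref{eq:3D}, and replace the second by
\begin{equation}\label{eq:pencil}
t^2y'=-L-\frac{2\kappa P}{x}+\lambda\frac{h}{x},\qquad \lambda\in\C .
\end{equation}
We call this family of systems \emph{the pencil}. All its members agree on $S_t$, and \eqref{eq:3D} is the member $\lambda=1/N$. We call the member $\lambda=0$ the \emph{corrected system}.

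\begin{maintheorem}[Corollaries \ref{cor:levels} and \ref{cor:unique}, Propositions \ref{prop:uniform} and \ref{prop:anticanonical}]\label{thm:B}
Let $\kappa\ne0,1$. Then:
\begin{itemize}
\item the corrected system has the first integral $J=h/(tx)^2$, and on each level surface it is birationally equivalent to $\PVI$ for $q=1-\kappa/x$, with
\[
(\theta_0^2,\theta_1^2,\theta_t^2,\theta_\infty^2)=(\gamma^2+4J,\ \kappa^2,\ \alpha^2+4J,\ \beta^2);
\]
\item both assertions of the Conjecture hold for the corrected system;
\item if $2/\kappa\notin\Z$, no other member of the pencil has the Painlev\'e property.
\end{itemize}
\end{maintheorem}

A few comments are in order. The identification with $\PVI$ in \cite{MinChen,FGGS} is the level $J=0$ of Theorem~\ref{thm:B}. Two observations in \cite{FGGS} already point towards Theorem~\ref{thm:A}, although they were not used there to test the conjecture. In \cite[Section 4.1]{FGGS} the exponent $-(\kappa-3)/(\kappa-1)$ is computed for $h$ at one class of poles. In \cite[Appendix D]{FGGS} a singular limit $t\to1$ is noted to lack the Painlev\'e property for generic parameters. Our first obstruction reads that exponent as a monodromy transverse to $S_t$. It leaves infinitely many values of $\kappa$, and most of the work lies in deciding these.

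The methods are classical. For the obstructions we use Painlev\'e's $\alpha$-method~\cite{Painleve,Ince} and linearisation along exact solutions, in the spirit of~\cite{CFP}. For the two families \eqref{eq:families} we rely on the theory of second-degree equations~\cite{Chazy,Okamoto87,CS,Cosgrove}. One point is left open: for those two families we do not decide the second assertion of the Conjecture.

\subsection*{Outline of the paper}
Section~\ref{sec:background} collects the known results that we use. In Section~\ref{sec:normal} we bring the whole pencil to a normal form, which is a perturbation of $\PVI$. Section~\ref{sec:obstructions} derives the obstructions from it, and Section~\ref{sec:families} integrates the two remaining families. In Section~\ref{sec:space} we construct the space of initial conditions of the corrected system. Section~\ref{sec:conclusions} contains some closing remarks.

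\section{Background material}\label{sec:background}

In this section we recall the facts about $\PVI$ needed later, and we make precise what is meant by movable branching.

\begin{notation}
We write $B=\C\setminus\{0,1\}$, $\widetilde B$ for its universal cover, and $\delta=t(t-1)\frac{d}{dt}$. A system has the Painlev\'e property if every solution germ, at a point where the right-hand side is holomorphic, extends meromorphically to $\widetilde B$.
\end{notation}

\subsection{The sixth Painlev\'e equation}
We write $\PVI$ as $q''=\mathcal F(\theta_0^2,\theta_1^2,\theta_t^2,\theta_\infty^2)$, where
\begin{equation}\label{eq:P6}
\begin{aligned}
\mathcal F={}&\frac12\Bigl(\frac1q+\frac1{q-1}+\frac1{q-t}\Bigr)(q')^2-\Bigl(\frac1t+\frac1{t-1}+\frac1{q-t}\Bigr)q'\\
&+\frac{q(q-1)(q-t)}{2t^2(t-1)^2}\Bigl(\theta_\infty^2-\frac{\theta_0^2\,t}{q^2}+\frac{\theta_1^2(t-1)}{(q-1)^2}+\frac{(1-\theta_t^2)t(t-1)}{(q-t)^2}\Bigr).
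\end{aligned}
\end{equation}
It is obtained by eliminating $p$ from the Hamiltonian system with
\begin{equation}\label{eq:H6}
\begin{aligned}
t(t-1)H_{\rm VI}={}&q(q-1)(q-t)p^2+\tfrac14\bigl((\theta_0+\theta_1+\theta_t-1)^2-\theta_\infty^2\bigr)(q-t)\\
&-\bigl(\theta_0(q-1)(q-t)+\theta_1q(q-t)+(\theta_t-1)q(q-1)\bigr)p ,
\end{aligned}
\end{equation}
whose solutions are meromorphic on $\widetilde B$; see \cite{Okamoto87,IIS}.

Take the initial value $q(t_*)=1$ in this Hamiltonian system, with either sign of $\theta_1$. We obtain holomorphic solutions with
\begin{equation}\label{eq:onepoint}
q(t_*)=1,\qquad q'(t_*)=\pm\theta_1/t_* ,
\end{equation}
for any $t_*\in B$. The symmetry $q\mapsto(q-t)/(q-1)$ of $\PVI$ exchanges $\theta_0^2$ with $\theta_t^2$ and $\theta_1^2$ with $\theta_\infty^2$. Hence, if $\theta_\infty\neq0$, there is also a solution with a simple pole at $t_*$.

We use the $\sigma$-form of $\PVI$ in the following version; compare \cite{CS}.

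\begin{lemma}\label{lem:sigma}
Let $\Pi$ be a polynomial of degree at most two with constant coefficients. Every holomorphic germ $\sigma$, at a point of $B$, that satisfies
\begin{equation}\label{eq:sigma}
t^2(t-1)^2(\sigma'')^2=-4\sigma'(t\sigma'-\sigma)\bigl((t-1)\sigma'-\sigma\bigr)+\Pi(\sigma',t\sigma'-\sigma)
\end{equation}
extends meromorphically to $\widetilde B$.
\end{lemma}

\begin{proof}
We may assume that $\sigma$ is not an affine function. Adding an affine function to $\sigma$ translates $\xi_1=\sigma'$ and $\xi_2=t\sigma'-\sigma$ by arbitrary constants. The cubic term is $-4\xi_1\xi_2(\xi_2-\xi_1)$, so a translation removes the monomials $\xi_2^2$ and $\xi_1\xi_2$ from $\Pi$. We can then write
\[
\Pi=e_1\xi_1^2+(e_2-2\nu)\xi_1+4\nu\xi_2+e_3 .
\]
Choose $\nu_1,\dots,\nu_4$ with product $\nu$, whose squares have $e_1,e_2,e_3$ as their first three elementary symmetric functions. Multiplied by $\sigma'$, equation \eqref{eq:sigma} becomes
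\[
\sigma'\bigl(t(t-1)\sigma''\bigr)^2+\bigl(2\sigma'(t\sigma'-\sigma)-(\sigma')^2-\nu\bigr)^2=\prod_{i=1}^4(\sigma'+\nu_i^2).
\]
By \cite[Section 1]{Okamoto87}, a non-affine solution of this equation is a polynomial in $q,p,t$, evaluated on a solution of the system with Hamiltonian \eqref{eq:H6} for suitable parameters. It is therefore meromorphic on $\widetilde B$.
\end{proof}

\subsection{Spaces of initial conditions}
We use the definition of \cite[Section 2.4]{FGGS}, read in dimension $d$.

\begin{definition}
A \emph{space of initial conditions} for a rational system on $\C^d\times B$ consists of:
\begin{itemize}
\item a smooth variety $X$, proper over $B$, with smooth rational projective fibres $X_t$;
\item a birational map $X\dashrightarrow\C^d\times B$ over $B$, birational on every fibre;
\item a closed subset $D\subset X$ cutting a non-empty divisor on every fibre.
\end{itemize}
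The system is required to define a \emph{uniform foliation} of $E=X\setminus D$. That is, its vector field is holomorphic on $E$, and every path in $B$ lifts to the integral curve through any point of $E$ over its starting point.
\end{definition}

For $\PVI$, put $\eta=\delta q$. Regard $(q,\eta)$ and $(\tilde q,\tilde\eta)=(1/q,\eta/q^2)$ as charts on the Hirzebruch surface $\BF_2$. Let $F_e$ be the fibre over $q=e$, and let $C_-=\{\eta=\infty\}$. Consider the eight points
\begin{equation}\label{eq:points}
\begin{aligned}
&F_0:\ \eta=\pm t\theta_0, &&F_1:\ \eta=\pm(t-1)\theta_1,\\
&F_t:\ \eta=t(t-1)(1\pm\theta_t),\qquad &&F_\infty:\ \tilde\eta=\pm\theta_\infty .
\end{aligned}
\end{equation}
Blow them up one after the other. When the two points on a fibre coincide, the second is taken on the proper transform of that fibre. Removing the proper transforms of $C_-,F_0,F_1,F_t,F_\infty$ leaves a surface $E_t(\theta)$.

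\begin{theorem}[\cite{Okamoto79}, see also \cite{IIS}]\label{thm:okamoto}
For every $\theta\in\C^4$, the equation $\PVI$ defines a uniform foliation of the family of surfaces $E_t(\theta)$, $t\in B$.
\end{theorem}

\subsection{Movable branching}

\begin{definition}
Let $\Delta\subset B$ be a disc. A system is \emph{univalent in $\Delta$} if every solution returns to its initial value when it is continued along a closed path in $\Delta$, within the set where the right-hand side is holomorphic. A system has \emph{movable branching} if it is univalent in no disc.
\end{definition}

Movable branching excludes the Painlev\'e property, even if the set of fixed singularities is enlarged by a discrete set. It also excludes a space of initial conditions. Indeed, such a space makes the generic solution meromorphic on $\widetilde B$, and univalence then follows from continuity in the initial data.

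The next lemma is the basis of the $\alpha$-method \cite[Chapter XIV]{Ince}.

\begin{lemma}\label{lem:alpha}
Let $\mathbf u_0$ be a solution of $d\mathbf u/d\tau=V(\mathbf u,\tau;0)$, continued along a closed path. Assume that $V(\mathbf u,\tau;\varepsilon)$ is holomorphic near the points $(\mathbf u_0(\tau),\tau;0)$. Suppose that, for all small $\varepsilon\ne0$, the solutions of $d\mathbf u/d\tau=V(\mathbf u,\tau;\varepsilon)$ close to $\mathbf u_0$ return to their initial values. Then so does $\mathbf u_0$, and so does every solution of the linearisation of the limit system along $\mathbf u_0$.
\end{lemma}

\begin{proof}
The final value is holomorphic in the initial value and in $\varepsilon$. The return map is the identity for $\varepsilon\neq0$, hence also for $\varepsilon=0$. Its differential is the monodromy of the linearisation.
\end{proof}

We apply the lemma either with $V$ independent of $\varepsilon$, or after setting $t=t_*+\varepsilon\tau$ with $t_*\in\Delta$ and rescaling the unknowns. In the second case any fixed closed path in the $\tau$-plane is sent into $\Delta$ for small $\varepsilon$.

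\section{A normal form for the pencil}\label{sec:normal}

In this section we write each member of the pencil as $\PVI$ coupled to one linear equation. This gives the first part of Theorem~\ref{thm:B}, and it is the starting point for the obstructions.

\subsection{The system in Nambu form}
The third equation of \eqref{eq:3D} is equivalent to $z'=-ta'$. Consequently
\begin{equation}\label{eq:w}
w'=a,\qquad z=w-tw',\qquad y=w-(t-1)w' .
\end{equation}
Substituting $a=(w-z)/t$ in $Q$ gives
\begin{equation}\label{eq:Qw}
Q=w^2+\bigl((2n+\gamma)t-N+\beta\bigr)w+mt(t-1)-N(t-1)z .
\end{equation}
From \eqref{eq:PKR} we have $t\partial_tQ=2Q+L$ at fixed $a,z$. By \eqref{eq:Qw}, the dependence on $a,z$ contributes $-N(t-1)z'$ to $Q'$. Hence $tQ'=2Q+L-Nt^2y'$, and along the solutions of \eqref{eq:3D}
\begin{equation}\label{eq:Qprime}
tQ'=(2-x)Q+(N^2-1)P/x .
\end{equation}

For the rest of the section let $\kappa\neq0,1$, and put
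\[
\mu=\lambda\kappa,\qquad q=1-\frac\kappa x,\qquad r=\frac qt,\qquad u=w-(1-q)z=t(a+rz).
\]
Define $J=Pr^2+Kr+R$. This is a polynomial in $(r,a,z)$ that does not involve $t$. Substituting $a=u/t-rz$ gives
\begin{equation}\label{eq:Ju}
t^2J=u^2+\bigl((2n+\gamma)t-(N-\beta)q\bigr)u+mt(t-q)+Nq(q-t)z .
\end{equation}

\begin{lemma}\label{lem:nambu}
We have $h=t^2x^2J$. In the variables $(r,a,z)$ the pencil reads
\begin{equation}\label{eq:nambu}
\delta r=J_a-tJ_z,\qquad \delta a=-Y,\qquad \delta z=tY,\qquad Y=J_r+\frac{\mu tJ}{1-q},
\end{equation}
where subscripts denote partial derivatives. Moreover,
\begin{equation}\label{eq:Jprime}
J'=\mu\,\frac{tq'-q}{t(q-1)}\,J .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:PKR},
\[
h/x^2=Q+(1-q)L+(1-q)^2P=t^2J,\qquad -L-2(1-q)P=tJ_r .
\]
So \eqref{eq:pencil} says that $t^2y'=tY$, which gives the equations for $a$ and $z$. The first equation of \eqref{eq:3D} becomes
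\begin{equation}\label{eq:dq}
\delta q=2(1-q)u-\beta q^2+\bigl((\alpha+\beta+1)t+\beta-\kappa\bigr)q+(2n+\gamma)t .
\end{equation}
We have $J_a=2u/t-(N-\beta)r+2n+\gamma$ and $J_z=2ur/t+\beta r^2-(\alpha+\beta)r$. The right-hand side of \eqref{eq:dq} is therefore $t(J_a-tJ_z)+(t-1)q$, while $\delta q=t\,\delta r+(t-1)q$. This proves \eqref{eq:nambu}. Finally, $\delta J=(J_r-Y)\,\delta r$, which is \eqref{eq:Jprime}.
\end{proof}

For $\mu=0$ the system \eqref{eq:nambu} is of Nambu type~\cite{Nambu}. Indeed, every function $\phi(r,a,z)$ not involving $t$ satisfies
\begin{equation}\label{eq:jacobian}
\delta\phi=\frac{\partial(\phi,J,w)}{\partial(r,a,z)} .
\end{equation}

\subsection{Relation with $\PVI$}

\begin{proposition}\label{prop:normal}
For each $t\in B$, the map $(x,y,z)\mapsto(q,q',J)$ is an isomorphism from $\{x\neq0,\ q\neq0,t\}$ onto $\{q\ne0,1,t\}$. It transforms the pencil into the system formed by \eqref{eq:Jprime} and
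\begin{equation}\label{eq:normal}
q''=\mathcal F(\gamma^2,\kappa^2,\alpha^2,\beta^2)+\frac{2(q-1)J}{(t-1)^2}\Bigl(\mu-1+\frac1q-\frac{t-1}{q-t}\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Equation \eqref{eq:dq} can be solved for $u$, and then \eqref{eq:Ju} for $z$. This gives the first claim.

Define $p$ by $u=(q-t)(n-qp)$. Then \eqref{eq:Ju} becomes
\begin{equation}\label{eq:Nz}
Nz=\frac{t^2J}{q(q-t)}-q(q-t)p^2-\bigl(\gamma(q-t)+\alpha q\bigr)p+n(n+\alpha+\gamma).
\end{equation}
Since $a+rz=(r-1)(n-r\,tp)$, the product $tp$ is a function of $(r,a,z)$ alone. By \eqref{eq:Ju}, the Jacobian of $(r,tp,J)$ with respect to $(r,a,z)$ equals $-N$.

Suppose first that $\mu=0$. Then \eqref{eq:jacobian} shows that $(r,tp)$ obey Hamilton's equations for the derivation $\delta$, with Hamiltonian $Nw$ taken at fixed $J$. So $(q,p)$ obey them with Hamiltonian $Nw+(t-1)qp$. Insert $Nw=Nu+(1-q)Nz$ and \eqref{eq:Nz}. Up to a function of $t$, this Hamiltonian is
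\begin{multline*}
q(q-1)(q-t)p^2+\bigl(\gamma(q-1)(q-t)-\kappa q(q-t)+(\alpha+1)q(q-1)\bigr)p\\
+n(n+\beta)(q-t)-\frac{t^2(q-1)J}{q(q-t)} .
\end{multline*}
Apart from the last term, this is \eqref{eq:H6} with $(\theta_0,\theta_1,\theta_t,\theta_\infty)=(-\gamma,\kappa,-\alpha,\beta)$.

For general $\mu$, the extra term in $Y$ leaves $\delta q$ unchanged and adds $-\mu t^2J$ to $\delta u$. Altogether, $(q,p)$ satisfy the Hamiltonian form of $\PVI$, except that $\delta p$ contains the additional term
\[
\Xi=t^2J\,\frac{\partial}{\partial q}\Bigl(\frac{q-1}{q(q-t)}\Bigr)+\frac{\mu t^2J}{q(q-t)}
=\frac{t^2J}{q(q-t)}\Bigl(\mu-1+\frac1q-\frac{t-1}{q-t}\Bigr).
\]
This adds $2q(q-1)(q-t)\,\Xi/(t^2(t-1)^2)$ to $q''$, and \eqref{eq:normal} follows.
\end{proof}

\begin{corollary}\label{cor:levels}
For $\lambda=0$ the function $J$ is a first integral, and \eqref{eq:normal} is the equation $q''=\mathcal F(\gamma^2+4J,\kappa^2,\alpha^2+4J,\beta^2)$.
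\end{corollary}

\begin{proof}
The first claim is \eqref{eq:Jprime}. Adding $4J$ to $\theta_0^2$ and $\theta_t^2$ changes \eqref{eq:P6} by
\[
-\frac{2(q-1)J}{t(t-1)^2}\Bigl(\frac{q-t}{q}+\frac{(t-1)q}{q-t}\Bigr)=\frac{2(q-1)J}{(t-1)^2}\Bigl(-1+\frac1q-\frac{t-1}{q-t}\Bigr).\qedhere
\]
\end{proof}

\section{Obstructions to the Painlev\'e property}\label{sec:obstructions}

In this section we prove the negative part of Theorem~\ref{thm:A} and the uniqueness statement in Theorem~\ref{thm:B}. By Proposition~\ref{prop:normal}, if a member of the pencil is univalent in a disc, then so is the system \eqref{eq:Jprime}, \eqref{eq:normal} on $\{q\neq0,1,t\}$. A dot denotes $d/d\tau$.

\subsection{Integrality conditions}

\begin{proposition}\label{prop:integrality}
Let $\kappa\neq0,1$ and $\lambda\neq0$. If the corresponding member of the pencil is univalent in some disc, then:
\begin{enumerate}
\item $\mu+\lambda$ and $\mu-\lambda$ are integers;
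\item $\mu$ is an integer if $\beta\neq0$;
\item $2/\mu$ is an integer.
\end{enumerate}
In particular, $\mu\in\{\pm\frac12,\pm1,\pm2\}$.
\end{proposition}

\begin{proof}
Let $t_*$ be a point of the disc. Take a solution with $J=0$, so that $q$ solves $\PVI$. The linearisation along it contains the equation
\[
\hat J'=\mu\,\frac{tq'-q}{t(q-1)}\,\hat J .
\]
By Lemma~\ref{lem:alpha}, applied to a small circle about $t_*$, the coefficient must have an integer residue at $t_*$. For the solutions \eqref{eq:onepoint} with $\theta_1=\kappa$, this residue is $\mu(\pm\kappa-1)/(\pm\kappa)=\mu\mp\lambda$. If $\beta\ne0$, there is a solution with a simple pole at $t_*$, and for it the residue is $-\mu$. This proves (1) and (2).

For (3), put $t=t_*+\varepsilon\tau$ and $J=(t_*-1)^2j/\varepsilon^2$. At $\varepsilon=0$ we get
\begin{align*}
\ddot q&=\frac12\Bigl(\frac1q+\frac1{q-1}+\frac1{q-t_*}\Bigr)\dot q^2+2j(q-1)\Bigl(\mu-1+\frac1q-\frac{t_*-1}{q-t_*}\Bigr),\\
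\frac{dj}{d\tau}&=\frac{\mu j\dot q}{q-1}.
\end{align*}
For every $c\neq0$ this system has the solution
\begin{equation}\label{eq:power}
q=1+c\,\tau^{-2/\mu},\qquad j=\frac1{\mu^2\tau^2}.
\end{equation}
Indeed, here $\dot q^2=4j(q-1)^2$, and both sides of the first equation equal $2(\mu+2)j(q-1)$. For small $c$, the function $q$ avoids $0,1,t_*$ during one turn around $|\tau|=1$. Lemma~\ref{lem:alpha} then gives (3).

Finally, $2\mu$ is an integer by (1), and it divides $4$ by (3).
\end{proof}

\begin{corollary}\label{cor:unique}
If $\kappa\neq0$ and $2/\kappa\notin\Z$, every member of the pencil with $\lambda\ne0$ has movable branching.
\end{corollary}

\begin{proof}
Otherwise $2/\kappa=2\lambda/\mu$ would be an integer. Indeed, if $\mu=\pm\frac12$ then $2\lambda\in\Z$, and if $\mu\in\{\pm1,\pm2\}$ then $\lambda\in\Z$.
\end{proof}

For the original system \eqref{eq:3D} we have $\mu=\kappa/(\kappa-1)\neq1$ and $\lambda=\mu-1$. For $\kappa\neq0$, Proposition~\ref{prop:integrality} leaves only the following values:
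\begin{equation}\label{eq:table}
\begin{array}{c|ccccc}
\mu&2&1/2&-1/2&-1&-2\\ \hline
\kappa&2&-1&1/3&1/2&2/3
\end{array}
\end{equation}
Moreover, $\kappa=-1$ requires $\beta=0$.

\begin{remark}
In the autonomous limit of \cite[Section 6]{FGGS} one has $\kappa\to\infty$, so $(\mu,\lambda)\to(1,0)$. This pair satisfies conditions (1)--(3), which explains why that limit does not detect the branching.
\end{remark}

\subsection{The remaining values of $\kappa$}

\begin{lemma}\label{lem:three}
For $\kappa\in\{\frac13,\frac12,\frac23\}$ the system \eqref{eq:3D} has movable branching.
\end{lemma}

\begin{proof}
Suppose that it is univalent in a disc, and choose $t_*\ne2$ in the disc.

Let $\kappa=\frac23$, so that $\mu=-2$. By \eqref{eq:Jprime}, the logarithmic derivative of $J(q-1)^2$ is $2q/(t(q-1))$. Use the scaling that led to \eqref{eq:power}, where now $q=1+c\tau$. For small $\varepsilon\neq0$, continue the solution with the same initial data around $|\tau|=1$. Univalence forces the integral
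\[
\oint\frac{2q\,dt}{t(q-1)}=\frac{4\pi i}{c\,t_*}\,\varepsilon+O(\varepsilon^2)
\]
to lie in $2\pi i\Z$. This is impossible for small $\varepsilon\neq0$.

Now let $\kappa=\frac13$ or $\frac12$, so that $\mu=-\frac12$ or $-1$. The bracket in \eqref{eq:normal} equals
\[
\mu+1+\frac{2-t}{t-1}(q-1)+O\bigl((q-1)^2\bigr).
\]
Put $t=t_*+\varepsilon\tau$ and $q=1+\varepsilon\xi/t_*$. Define $j$ and $k$ by
\[
J=\frac{(t_*-1)^2}{\varepsilon^2}\,j,\quad k=1\quad(\mu=-\tfrac12),\qquad\quad
J=\frac{t_*(t_*-1)^3}{2(2-t_*)\varepsilon^3}\,j,\quad k=2\quad(\mu=-1).
\]
The rescaled system is holomorphic at $\varepsilon=0$ for $\xi\neq0$, and its limit is
\begin{equation}\label{eq:limit}
\ddot\xi=\frac{\dot\xi^2-\kappa^2}{2\xi}+j\xi^k,\qquad \frac{dj}{d\tau}=\mu j\,\frac{\dot\xi-1}{\xi}.
\end{equation}
Multiplying the first equation by $2\xi$ and differentiating gives
\begin{equation}\label{eq:third}
\frac{d^3\xi}{d\tau^3}=j\,\xi^{k-1}\bigl((k+1+\mu)\dot\xi-\mu\bigr).
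\end{equation}

Linearise \eqref{eq:limit} along the solution $\xi=\tau(\tau-\kappa)$, $j=0$, and call the variations $\xi_1,j_1$. Since $\mu/\kappa=\mu-1$, we may take $j_1=\tau^{2\mu-1}(\tau-\kappa)$. Then \eqref{eq:third} gives
\[
\frac{d^3\xi_1}{d\tau^3}=3-\frac1\tau\quad(\mu=-\tfrac12),\qquad\quad
\frac{d^3\xi_1}{d\tau^3}=\frac{(2\tau-1)^2}{\tau}\quad(\mu=-1).
\]
Both residues are non-zero, so $\ddot\xi_1$ is not single-valued along $|\tau|=\frac14$. But $\ddot\xi_1$ is a linear combination of $\xi_1,\dot\xi_1,j_1$ with rational coefficients. This contradicts Lemma~\ref{lem:alpha}.
\end{proof}

\begin{lemma}\label{lem:zero}
For $\kappa=0$ the system \eqref{eq:3D} has movable branching.
\end{lemma}

\begin{proof}
Here $N=-1$, and by \eqref{eq:Qw} we may use $(x,w,Q)$ as coordinates. We have $\delta w=(t-1)(w-z)$ by \eqref{eq:w}, and $tQ'=(2-x)Q$ by \eqref{eq:Qprime}. For any $t_*\in B$, put
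\[
t=t_*+\varepsilon\tau,\qquad x=\frac{t_*\xi}{\varepsilon},\qquad w=\frac{t_*(t_*-1)W}{\varepsilon},\qquad Q=\frac{t_*^2(t_*-1)^2V}{\varepsilon^2}.
\]
The limit system is
\[
\dot\xi=\xi^2+2W\xi,\qquad \dot W=W^2-V,\qquad \dot V=-\xi V .
\]
It has the solution $(\xi,W,V)=\bigl(\frac2\tau,-\frac3{2\tau},\frac3{4\tau^2}\bigr)$. A vector $(c_1\tau^{\rho-1},c_2\tau^{\rho-1},c_3\tau^{\rho-2})$ solves the linearisation along it when
\[
(\rho-2)c_1=4c_2,\qquad(\rho+2)c_2=-c_3,\qquad \rho c_3=-\tfrac34c_1 .
\]
The determinant of these equations is $\rho^3-4\rho-3=(\rho+1)(\rho^2-\rho-3)$. Its roots $(1\pm\sqrt{13})/2$ are not integers, so Lemma~\ref{lem:alpha} excludes univalence.
\end{proof}

Combining \eqref{eq:table} with Lemmas~\ref{lem:three} and~\ref{lem:zero}, we obtain the following part of Theorem~\ref{thm:A}.

\begin{proposition}\label{prop:branching}
Outside the two families \eqref{eq:families}, the system \eqref{eq:3D} has movable branching.
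\end{proposition}

\section{The two families with the Painlev\'e property}\label{sec:families}

In this section we complete the proof of Theorem~\ref{thm:A}. In each family a second Darboux polynomial appears. Combined with $h$, it gives a first integral.

\subsection{The family $\kappa=2$}

\begin{proposition}\label{prop:kappa2}
For $\kappa=2$, the function $I=hQ/t^2$ is a first integral of \eqref{eq:3D}, and the system has the Painlev\'e property.
\end{proposition}

\begin{proof}
Here $N=1$, so the system is polynomial, with $t^2y'=Qx+L$. Equation \eqref{eq:Jprime} with $\mu=2$ and equation \eqref{eq:Qprime} give
\[
th'=xh,\qquad tQ'=(2-x)Q .
\]
Hence $I$ is constant. Next,
\[
(Qx+L)^2=hQ+L^2-4PQ=t^2(I+K^2-4PR).
\]
Since $y'=-(t-1)w''$, we get
\[
t^2(t-1)^2(w'')^2=K^2-4PR+I .
\]
The polynomial $K^2-4PR$ in $(a,z)$ has degree three, with leading part $-4Naz(a+z)$. By \eqref{eq:w}, the last equation is therefore of the form \eqref{eq:sigma}. By Lemma~\ref{lem:sigma}, the function $w$ is meromorphic on $\widetilde B$, and so are $y$, $z$ and $Q$. If $Q\not\equiv0$, then $x=2-tQ'/Q$ is meromorphic too.

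Suppose now that $Q\equiv0$. The first equation of \eqref{eq:3D} is a Riccati equation for $x$. The substitution $x=-t\chi'/\chi$ turns it into a linear second-order equation, singular only at the poles of $w$. Comparing \eqref{eq:Qw} with $z=w-tw'$ shows that these poles are simple, and that they are double poles of $z$. So they are regular singular points.

Take a small circle around one of them, $t_*$, and any solution $x$ of the Riccati equation with no pole on the circle. Along the circle, $(x,y,z)$ is a limit of solutions of \eqref{eq:3D} with $Q\neq0$. Those are single-valued, so $x$ is single-valued as well. This applies to a dense set of initial values of $x$, so the local monodromy of the linear equation is scalar. Every $\chi$ is then a power of $t-t_*$ times a meromorphic function. Thus $x$ is meromorphic at $t_*$, and hence on $\widetilde B$.
\end{proof}

\subsection{The family $\kappa=-1$, $\beta=0$}

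\begin{proposition}\label{prop:kappa-1}
Let $\kappa=-1$ and $\beta=0$, and put $G=(t-1)x+2w-(\alpha+1)t$. Then $xGJ^2$ is a first integral of \eqref{eq:3D}, and the system has the Painlev\'e property.
\end{proposition}

\begin{proof}
\emph{Step 1: the first integral.}
Here $N=-2$, $\mu=\frac12$, $2n+\gamma=-2-\alpha$, $q=1+1/x$ and $u=w+z/x$. The first equation of \eqref{eq:3D} reads
\begin{equation}\label{eq:dx}
\frac{\delta x}{x}=(t-1)x+2u-1-(\alpha+1)t .
\end{equation}
Together with $tw'=w-z$, it gives $tG'=(x+1)G$.

Consider a solution germ with $x\neq0$. Let $\psi$ be a non-zero local solution of $t\psi'=x\psi$. Then $G$ and $t\psi$ satisfy the same linear equation. After rescaling $\psi$ we have $G=\omega t\psi$ with $\omega\in\{0,1\}$. Choose $\Phi$ with $\Phi^2=tx\psi$, so that
\begin{equation}\label{eq:psi}
\psi'=\Phi^2/t^2 .
\end{equation}
Equation \eqref{eq:Jprime} becomes
\[
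\frac{J'}{J}=-\frac12\Bigl(\frac{x+1}{t}+\frac{x'}{x}\Bigr)=-\frac{\Phi'}{\Phi}.
\]
So $J\Phi$ is a constant $c$, and $xGJ^2=\omega c^2$ is a first integral.

It is enough to prove that $\psi$ is meromorphic on $\widetilde B$. Indeed, $x=t\psi'/\psi$, then $w$ is recovered from $G=\omega t\psi$, and $y,z$ from \eqref{eq:w}. If $\Phi$ is constant, $\psi$ is rational by \eqref{eq:psi}. We assume from now on that $\Phi$ is not constant.

\emph{Step 2: an equation for $\Phi$.}
By \eqref{eq:dx},
\[
\varrho:=\frac{\delta\Phi}{\Phi}=u+(t-1)x-1-\frac{\alpha t}{2}.
\]
Put $\Lambda=(t-1)x+t-2-1/x$. Substituting $z=x(u-w)$ in \eqref{eq:Ju} gives
\[
t^2J=u^2+\bigl(2(t-1)x-2-\alpha t\bigr)u+mt\Bigl(t-1-\frac1x\Bigr)-2w\Lambda .
\]
Set $b=(\gamma^2-\alpha^2)/4$, so that $m=\alpha+1-b$. Completing the square in $u$ and replacing $2w$ by $G-(t-1)x+(\alpha+1)t$, we find
\[
t^2J=\varrho^2-\frac{\gamma^2t^2}{4}+bt\Bigl(1+\frac1x\Bigr)-G\Lambda .
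\]
Multiply by $\Phi^2/t^2$, and use $J\Phi=c$, $G=\omega t\psi$ and $\Phi^2=tx\psi$. The result is
\begin{equation}\label{eq:Phi}
(t-1)^2(\Phi')^2=c\Phi+\Bigl(\frac{\gamma^2}4-\frac bt\Bigr)\Phi^2-b\psi+\omega\Bigl(\frac{t-1}{t^2}\Phi^4+\frac{t-2}{t}\psi\Phi^2-\psi^2\Bigr).
\end{equation}
If $\omega=0$, differentiating and using \eqref{eq:psi} gives the linear equation
\[
(t-1)\bigl((t-1)\Phi'\bigr)'=\Bigl(\frac{\gamma^2}{4}-\frac bt\Bigr)\Phi+\frac c2 .
\]
In that case $\Phi$ and $\psi$ are holomorphic on $\widetilde B$.

\emph{Step 3: reduction to the $\sigma$-form when $\omega=1$.}
Put
\[
t=1+e^{2s},\quad \zeta=\sinh s,\quad C=\cosh s,\quad g=\psi+\frac b2,\quad d=\frac{\alpha^2+\gamma^2}{8}.
\]
The functions $s,\zeta,C$ are holomorphic on $\widetilde B$, and $C\neq0$ there. In particular $\zeta\neq\pm i$, and $\zeta$ is a local coordinate. Equations \eqref{eq:psi} and \eqref{eq:Phi} become
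\begin{equation}\label{eq:Phis}
g_s=\frac{\Phi^2}{2C^2},\qquad \Phi_s^2=\frac{\Phi^4}{C^2}+4\Bigl(d+\frac{\zeta g}{C}\Bigr)\Phi^2+4c\Phi-4g^2+b^2 .
\end{equation}
Introduce
\[
\Sigma=\Phi-2Cg,\qquad A=\Sigma_\zeta,\qquad k=\zeta A-\Sigma .
\]
The first equation of \eqref{eq:Phis} gives $\Phi_s=CA+2\zeta g+\Phi^2/C$. Since $2Cg+\zeta A=\Phi+k$, this can be written as
\begin{equation}\label{eq:riccati}
(1+\zeta^2)\Phi_\zeta=\Phi^2+\zeta\Phi+A+\zeta k .
\end{equation}
Substituting the same expression for $\Phi_s$ in the second equation of \eqref{eq:Phis} gives
\begin{equation}\label{eq:quadratic}
(2A+1-4d)\Phi^2+2(k-2c)\Phi+A^2+k^2-b^2=0 .
\end{equation}
Differentiate \eqref{eq:quadratic} with respect to $\zeta$, using $k_\zeta=\zeta A_\zeta$ and \eqref{eq:riccati}. After division by $2\Phi_\zeta$ we obtain
\begin{equation}\label{eq:linear}
(1+\zeta^2)\Sigma_{\zeta\zeta}=-(2A+1-4d)\Phi-(k-2c).
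\end{equation}
Squaring \eqref{eq:linear} and using \eqref{eq:quadratic} eliminates $\Phi$:
\[
(1+\zeta^2)^2\Sigma_{\zeta\zeta}^2=(k-2c)^2-(2A+1-4d)(A^2+k^2-b^2).
\]
Finally, put $\zeta=i(2T-1)$ and $\Sigma=4i\sigma(T)$. Then
\begin{gather*}
A=2\sigma_T,\qquad A^2+k^2=-16(T\sigma_T-\sigma)\bigl((T-1)\sigma_T-\sigma\bigr),\\
(1+\zeta^2)^2\Sigma_{\zeta\zeta}^2=-16T^2(T-1)^2\sigma_{TT}^2 .
\end{gather*}
So $\sigma$ satisfies an equation of the form \eqref{eq:sigma} in the variable $T$.

The holomorphic map $T\colon\widetilde B\to B$ lifts to the universal cover. By Lemma~\ref{lem:sigma}, $\Sigma$ is meromorphic on $\widetilde B$. If $A$ is not constant, \eqref{eq:linear} shows that $\Phi$ is meromorphic. If $A$ is constant, so is $k$. Then \eqref{eq:riccati} is a Riccati equation with coefficients holomorphic on $\widetilde B$, and again $\Phi$ is meromorphic. In both cases $\psi=(\Phi-\Sigma)/(2C)-b/2$ is meromorphic on $\widetilde B$.
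\end{proof}

\begin{remark}
Eliminating $g$ from \eqref{eq:Phis} gives
\[
(\Phi_{ss}-2\Phi^3-4d\Phi-2c)^2=-4\tanh^2\! s\;\Phi^2\,(\Phi_s^2-\Phi^4-4d\Phi^2-4c\Phi-b^2).
\]
This is a case of one of Chazy's second-degree equations, whose relation with $\PVI$ is known~\cite{Chazy,Cosgrove}. We included Step 3 in order to cover every solution, including the degenerate ones.
\end{remark}

\begin{remark}
The polynomials $Q$ and $G$ have a meaning in \cite[Proposition 3.1]{MinChen}. There the recurrence coefficients $\alpha_n,\beta_n$ satisfy $\kappa(\kappa-2)\beta_n=Q$ and, for $\beta=0$, $(\kappa+1)\alpha_n=-G$. So the two families \eqref{eq:families} occur where one of these formulae degenerates.
\end{remark}

\section{The space of initial conditions of the corrected system}\label{sec:space}

In this section $\lambda=0$ and $\kappa\neq0,1$, and we prove the second part of Theorem~\ref{thm:B}. The idea is to perform Okamoto's blow ups for all values of $J$ at once.

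\subsection{Construction of the threefolds}
For $t\in B$, consider $\BF_2\times\Pj^1$ with coordinates $(q,\eta,J)$, where $\eta=\delta q$ is given by \eqref{eq:dq}. As $J$ varies, the points \eqref{eq:points}, with the parameters of Corollary~\ref{cor:levels}, sweep out six curves:
\begin{align*}
\Gamma_0&\subset F_0\times\Pj^1:&& \eta^2=t^2(\gamma^2+4J),\\
\Gamma_t&\subset F_t\times\Pj^1:&& \bigl(\eta-t(t-1)\bigr)^2=t^2(t-1)^2(\alpha^2+4J),\\
\Gamma_1^\pm&\subset F_1\times\Pj^1:&& \eta=\pm(t-1)\kappa,\\
\Gamma_\infty^\pm&\subset F_\infty\times\Pj^1:&& \tilde\eta=\pm\beta .
\end{align*}
The first two are graphs of maps $\Pj^1_\eta\to\Pj^1_J$, so all six curves are smooth. They are disjoint unless $\beta=0$. Let $Z_t$ be obtained by blowing them up in turn, with $\Gamma_\infty^-$ taken on the proper transform of $F_\infty\times\Pj^1$.

By \eqref{eq:dq}, we have
\begin{equation}\label{eq:etau}
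\eta=\kappa(t-1)+(1-q)(2u+\ell),
\end{equation}
where $\ell$ is a polynomial in $q$ and $t$. So $(q-1,u,1/J)$ are local coordinates on $Z_t$, centred at a point $O_t$ of the exceptional divisor over $\Gamma_1^+$. Let $X_t$ be the blow up of $Z_t$ at $O_t$.

All the centres form smooth families over $B$. Hence the $X_t$ are the fibres of a smooth projective family $X\to B$ of rational threefolds. Let $D_t\subset X_t$ be the union of:
\begin{itemize}
\item the proper transforms of $C_-\times\Pj^1$ and of $F_e\times\Pj^1$, for $e=0,1,t,\infty$;
\item the full preimage of $\{J=\infty\}$.
\end{itemize}
Put $E_t=X_t\setminus D_t$, and let $D$ and $E$ be the corresponding families.

\begin{proposition}\label{prop:uniform}
The pair $(X,D)$ is a space of initial conditions for the corrected system. Moreover, the corrected system has the Painlev\'e property.
\end{proposition}

\begin{proof}
Consider first the part of $E_t$ over $q\neq1,\infty$. There we can use $u$ in place of $\eta$, by \eqref{eq:etau}. Put
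\[
\phi=t^2J-u^2-\bigl((2n+\gamma)t-(N-\beta)q\bigr)u-mt(t-q).
\]
At $q=0$ we have $\eta=2u+(2n+\gamma)t$, and at $q=t$ we have $\eta-t(t-1)=(t-1)(\alpha t-2u)$. It follows that $\phi=0$ is the reduced equation of $\Gamma_0$ and of $\Gamma_t$ in these two fibres. This part of $E_t$ is therefore the hypersurface
\[
\{(q,u,J,z):\ q\neq1,\ \phi=Nq(q-t)z\}.
\]
By \eqref{eq:Ju}, it is exactly the original phase space $\{x\neq0\}\subset\C^3$. This gives the birational map, and it shows that the vector field is holomorphic on this part.

Over $q\ne0,t$, the variety $E_t$ is the product of the $J$-line with the corresponding part of $E_t(\theta)$. That part depends only on $\theta_1=\kappa$ and $\theta_\infty=\beta$. By Corollary~\ref{cor:levels} and Theorem~\ref{thm:okamoto}, the vector field is holomorphic there for each fixed $J$. Since it is affine in $J$, it is holomorphic in all the variables.

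It remains to lift paths. Fix $J_0\in\C$, and choose $\theta_0,\theta_t$ with $\theta_0^2=\gamma^2+4J_0$ and $\theta_t^2=\alpha^2+4J_0$. Near $q=0$, the surface $E_t\cap\{J=J_0\}$ has the form
\[
q\hat z=(\eta-t\theta_0)(\eta+t\theta_0).
\]
The two blow ups on $F_0$ produce its minimal resolution, which is an isomorphism unless $\theta_0=0$. The same holds near $q=t$. We thus have a surjective birational morphism
\[
E_t(\theta)\longrightarrow E_t\cap\{J=J_0\},
\]
depending holomorphically on $t$. It intertwines the two vector fields on a dense open set, hence everywhere. So it sends integral curves to integral curves, and Theorem~\ref{thm:okamoto} provides the required lifts.

Finally, a solution germ with $x\ne0$ extends to a holomorphic map $\widetilde B\to E$. The functions $x,y,z$ are rational on $E$ and regular at the initial point, so they pull back to meromorphic functions on $\widetilde B$.
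\end{proof}

\subsection{The anti-canonical linear system}

\begin{proposition}\label{prop:anticanonical}
For every $t\in B$, the linear system $|-\mathcal K_{X_t}|$ has exactly one member.
\end{proposition}

\begin{proof}
The anti-canonical sections on $\BF_2\times\Pj^1$ are
\[
(c_0\eta^2+c_2\eta+c_4)\,\partial_q\wedge\partial_\eta\wedge\partial_J ,
\]
where $c_i$ is a polynomial of degree at most $i$ in $q$ and at most two in $J$. Such a section lifts to the blow up of a smooth curve exactly when it vanishes on that curve. It lifts to the blow up of a point exactly when it vanishes there to order at least two.

Consider a section that lifts to $Z_t$, and take $J$ generic. On each of the four fibres $F_e$, the coefficient of the section must be $c_0$ times the monic quadratic whose roots are the points \eqref{eq:points}, counted with multiplicity. On $F_0$, $F_1$ and $F_\infty$ the two roots have sum zero. So $c_2$ vanishes at $q=0,1$ and has no $q^2$ term, whence $c_2=0$. On $F_t$ the sum of the roots is $2t(t-1)\neq0$, whence $c_0=0$. Then $c_4$ vanishes at $q=0,1,t$ and has no $q^4$ term. The anti-canonical sections on $Z_t$ are therefore exactly
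\[
k(J)\,q(q-1)(q-t)\,\partial_q\wedge\partial_\eta\wedge\partial_J,\qquad \deg k\le2 .
\]
By \eqref{eq:etau}, near $O_t$ such a section is a unit times
\[
k(J)J^{-2}\,\partial_q\wedge\partial_u\wedge\partial_{1/J}.
\]
It vanishes at $O_t$ to order $2-\deg k$. Hence it lifts to $X_t$ if and only if $k$ is constant.
\end{proof}

\begin{remark}
The proof shows that $\dim|-\mathcal K_{Z_t}|=2$. The last blow up takes place inside the inaccessible divisor and does not change $E$. So the dimension of the anti-canonical system depends on the compactification, and we do not claim that $X$ is minimal.
\end{remark}

\section{Conclusions}\label{sec:conclusions}

We have determined all the parameters for which the 3D system \eqref{eq:3D} has the Painlev\'e property. Outside the two families \eqref{eq:families}, both assertions of the conjecture of \cite{FGGS} fail, in spite of the invariant $\PVI$ surface and the elliptic autonomous limit. The failure comes from the way the vector field is extended off $S_t$. After a multiple of $h$ is removed, every level surface of $J$ carries a $\PVI$ equation and the conjectured picture holds.

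Two questions remain. The first is to construct, for the families \eqref{eq:families}, spaces of initial conditions with zero-dimensional anti-canonical system. The second is to decide which other members of the pencil have the Painlev\'e property when $2/\kappa\in\Z$. For each such $\kappa\neq1$, Proposition~\ref{prop:integrality} leaves at most six non-zero values of $\lambda$ to examine.

\end{document}
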